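\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ptl}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\ve}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\begin{document}
\title[Nonexistence of supersonic traveling waves]{Nonexistence of supersonic traveling waves for Schr\"odinger and Euler--Korteweg equations with arbitrary nonlinearity}
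\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonlinear Schr\"odinger equations with a nonzero condition at infinity in dimension $N\geq2$. We prove that no nontrivial bounded wave of finite energy travels faster than sound, whatever the nonlinearity is away from the background density. This follows from a Rellich-type theorem in exterior domains, which also covers the Euler--Korteweg system with any pressure and capillarity, and the easy-plane Landau--Lifshitz equation.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem}
Let $N\geq2$. This paper is about the equation
\[
i\ptl_t\Psi+\Delta\Psi+F(|\Psi|^2)\Psi=0\quad\text{in }\R^N\times\R,\qquad |\Psi|\to1\text{ as }|x|\to\infty,
\]
where $F$ is real-valued, $F(1)=0$ and $F'(1)<0$. Its speed of sound is $c_s=(-2F'(1))^{1/2}$. A traveling wave $\Psi=v(x_1+ct,x_\perp)$, with $x_\perp=(x_2,\dots,x_N)$, has a profile solving
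\begin{equation}\label{TW}\tag{TW$c$}
ic\ptl_1v+\Delta v+F(|v|^2)v=0.
\end{equation}
Conjugation changes the sign of $c$, so we take $c>0$. We say that $v$ has \emph{finite energy} if $\nabla v$ and $1-|v|^2$ are square integrable.

The first conjecture of the Roberts programme is that $c_s$ separates existence from nonexistence of such waves (see \cite{JPR} and the introduction of \cite{maris}). The subsonic side is well understood.

\begin{teo}[\cite{maris,gui}]\label{teo:sub}
A nonconstant finite energy solution of \eqref{TW} in $\R^N$ exists for every $c\in(0,c_s)$ in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $N\geq3$, and $F$ is continuous and $C^1$ near $1$, and either has energy subcritical growth or satisfies $F(s)\leq-Cs^\alpha$ for large $s$, with $C,\alpha>0$.
\item $N=2$ and $F(s)=1-s$.
\end{enumerate}
\end{teo}

On the supersonic side, the known results need information on the whole graph of $F$.

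\begin{teo}[\cite{gravejat,maris-non}]\label{teo:super}
Let $c>c_s$. Finite energy solutions of \eqref{TW} in $\R^N$ are constant in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $F(s)=1-s$.
\item $F$ satisfies the regularity and growth assumptions of \cite{maris-non}, together with a pointwise inequality between $sF(s)$, $s-1$ and $\int_s^1F$, required for all $s\geq0$.
\end{enumerate}
\end{teo}

Case (ii), due to Mari\c s, includes the cubic-quintic equation. De Laire \cite{delaire} extended the method to nonlocal interactions, again under inequalities on the potential. These proofs combine integral identities over $\R^N$ into a sum of terms of one sign, and the extra inequalities are what provides that sign.

Our aim is to prove the supersonic part of the conjecture with no such inequality. We also prove its analogue for the Euler--Korteweg system, which Audiard stated as an expectation in \cite{audiard}.

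\subsection{Physical motivation}
Near a background state, the equation above and several other models of dispersive fluids share a hydrodynamic form. For a density $\rho$ and a velocity $u$, the traveling waves solve
\begin{equation}\label{EK}
\left\{\begin{aligned}
&\div(M(\rho)u)=c\,\ptl_1\rho,\qquad \curl u=0,\\
&K(\rho)\Delta\rho+\tfrac12K'(\rho)|\nabla\rho|^2=g(\rho)-cu_1+\tfrac12M'(\rho)|u|^2,
\end{aligned}\right.
\end{equation}
where $\curl u=(\ptl_iu_j-\ptl_ju_i)_{i,j}$. Linearize at a state of rest, in units where the speed of sound is $1$. The plane waves that are stationary in the moving frame have their frequencies in
\begin{equation}\label{P}
\Gamma_c=\{\xi\in\R^N:P(\xi)=0\},\qquad P(\xi)=|\xi|^4+|\xi|^2-c^2\xi_1^2.
\end{equation}
If $c\leq1$, this set is $\{0\}$. If $c>1$, it is a hypersurface with a conical point at the origin, and a moving disturbance should leave a wake of infinite energy.

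The question is whether some nonlinearity can cancel this wake exactly. Resonance alone does not forbid it: fourth order Schr\"odinger operators can have embedded eigenvalues even when the potential is smooth and compactly supported \cite[Section~7]{feng}.

\subsection{Hypotheses}
For \eqref{TW} we assume only the following.
\begin{enumerate}[label=(H\arabic*),ref=\textup{(H\arabic*)}]
\item\label{HF} $F:[0,\infty)\to\R$ is Borel and locally bounded. It is $C^2$ near $1$, with $F(1)=0$ and $F'(1)<0$.
\end{enumerate}
For \eqref{EK} we assume:
\begin{enumerate}[resume*]
\item\label{HK} $K$, $M$ and $g$ are $C^2$ on an open interval $I$, where $K>0$ and $M>0$. At some $\rho_0\in I$ we have $g(\rho_0)=0$ and $g'(\rho_0)>0$.
\end{enumerate}
The speed of sound of \eqref{EK} is $c_s=(M(\rho_0)g'(\rho_0))^{1/2}$. By an \emph{exterior domain} we mean a connected open subset of $\R^N$ whose complement is bounded, possibly empty.

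\subsection{Statement of the results}

\begin{teo}\label{teo1}
Assume \ref{HF} and let $c>c_s$. Let $\Omega$ be $\R^N$ or any other exterior domain. Then every bounded finite energy solution of \eqref{TW} in $\Omega$ is a constant of modulus one.
\end{teo}

No boundary condition is imposed on $\ptl\Omega$. In $\R^N$, boundedness is automatic under the usual growth assumptions on $F$ (see \cite[Proposition~2.2]{maris-non}). Theorem~\ref{teo1} comes from the following general statement, in which the energy may be infinite.

\begin{teo}\label{teorema}
Assume \ref{HK} and let $c>c_s$. Let $\rho\in C^2(\Omega;I)$ and $u\in C^1(\Omega;\R^N)$ solve \eqref{EK} in an exterior domain $\Omega$. Suppose that $U:=(\rho-\rho_0,\nabla\rho,u)$ tends to $0$ at infinity and that, for some $\beta<1$,
\begin{equation}\label{growth}
\int_{R\leq|x|\leq2R}|U|^2=O(R^\beta)\quad\text{as }R\to\infty.
\end{equation}
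Then $U=0$ in $\Omega$.
\end{teo}

The bound on $\beta$ is the natural one, since superpositions of plane waves with frequencies in $\Gamma_c$ solve the linearized system and satisfy \eqref{growth} with $\beta=1$.

For the Euler--Korteweg system in the physical dimensions we can allow vorticity.

\begin{cor}\label{cor:EK}
Assume \ref{HK} with $M(\rho)=\rho$, and let $c>c_s$. Let $\rho\in C^3(\R^N;I)$ and $u\in C^2(\R^N;\R^N)$ solve
\begin{equation}\label{EK-full}
\left\{\begin{aligned}
&\div(\rho(u-ce_1))=0,\\
&((u-ce_1)\cdot\nabla)u+\nabla g(\rho)=\nabla\big(K(\rho)\Delta\rho+\tfrac12K'(\rho)|\nabla\rho|^2\big).
\end{aligned}\right.
\end{equation}
Suppose that $U=(\rho-\rho_0,\nabla\rho,u)\in L^2(\R^N)$ and that $U$ and $\nabla U$ tend to $0$ at infinity. If $N\geq4$, suppose also that $\curl u=0$. Then $\rho=\rho_0$ and $u=0$.
\end{cor}

\begin{cor}\label{cor:LL}
Let $c>1$ and let $m\in C^2(\R^N;\mathbb S^2)$ solve the easy-plane Landau--Lifshitz equation
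\begin{equation}\label{LL}
\Delta m+(|\nabla m|^2+m_3^2)m-m_3e_3+c\,m\times\ptl_1m=0.
\end{equation}
If $\nabla m\in L^2\cap L^\infty$ and $m_3\in L^2$, then $m$ is constant.
\end{cor}

Our results say nothing about the sonic speed $c=c_s$ or about nonlocal interactions.

\subsection{Examples}\label{examples}
(I) Where $v\neq0$, equation \eqref{TW} is \eqref{EK} with
\[
\rho=|v|^2,\quad u=-2\Im(\nabla v/v),\quad K=1/\rho,\quad M=\rho,\quad g=-2F,\quad\rho_0=1.
\]
Theorem~\ref{teo1} applies to every saturated law $F(s)=e^{(1-s)/s_0}-1$ with $s_0>0$, and to every polynomial with $F(1)=0>F'(1)$. By Theorem~\ref{teo:sub}, its range of speeds cannot be extended below $c_s$.

(II) Consider an impenetrable bounded obstacle moving at a speed $c>c_s$, so that $v=0$ on $\ptl\Omega\neq\emptyset$. By Theorem~\ref{teo1}, there is no bounded steady flow of finite energy. If the obstacle is a compactly supported potential, of any sign and size, such a flow is constant on the unbounded component of the complement of its support.

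(III) Where $|m_3|<1$, equation \eqref{LL} is \eqref{EK} with
\[
\rho=m_3,\quad u=\frac{m_1\nabla m_2-m_2\nabla m_1}{1-m_3^2},\quad K=\frac1{1-\rho^2},\quad M=1-\rho^2,\quad g=\rho,\quad\rho_0=0.
\]
Hence $c_s=1$. Small energy waves were studied in \cite{delaire-LL}. Juneman, Li and Wei \cite{juneman} recently constructed finite energy solutions for all $c\in(0,1)$, smooth if $N=2$ and weak if $N\geq3$. Corollary~\ref{cor:LL} is the supersonic counterpart for regular waves.

\subsection{Outline of the proofs and organization of the paper}
We start from the two ideas of de Laire's paper \cite{delaire}, which builds on \cite{gravejat}. One is that the Fourier transform of the nonlinear terms must vanish on $\Gamma_c$. The other is that Pohozaev identities for independent dilations, completed by further identities, have a linear combination of one sign. We apply both to the tail of the wave, where the nonlinearity is negligible.

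Section~\ref{sec:reg} collects local facts. In Sections~\ref{sec:id} and~\ref{sec:poh} we rescale a slowly decaying tail and obtain a matrix of measures. It satisfies identities that do not depend on $K$, $M$ or $g$, and a combination of them is positive. Thus $U$ decays faster than any power. The tools here are classical: P\'olya peaks, the div--curl lemma \cite{tartar} and convex multipliers of Morawetz type.

In \cite{delaire,gravejat}, the vanishing on $\Gamma_c$ yields one identity, read at the vertex of the cone. We use it on the whole real and complex zero set of $P$, which is described in Section~\ref{sec:gamma}. The real zeros give exponential decay in Section~\ref{sec:exp}. The complex zeros give bounded support in $x_1$ in Section~\ref{sec:div}. The results are proved in Section~\ref{sec:main}.

Division by the symbol is the standard route to linear theorems of Rellich type \cite{treves,hormander73,kuchment}, and raising the decay in stages follows \cite{kato,froese}. The cutoffs and the contour formula of Section~\ref{sec:exp} come from the theory of analytic wave front sets \cite[Sections~1.4, 3.1, 8.4]{hormander}.

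\medskip
\noindent\textbf{Notation.} The letter $C$ denotes constants that may change from line to line. We set $\wh f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$ and $\A_k=\{2^k\leq|x|\leq2^{k+1}\}$. A function is \emph{rapidly decreasing} if it is $O(|x|^{-k})$ for every $k$.

In Sections~\ref{sec:reg}--\ref{sec:div}, $(\rho,u)$ is as in Theorem~\ref{teorema}. Replace it by
\[
\big(\rho(\ell x),\ (M(\rho_0)/g'(\rho_0))^{1/2}u(\ell x)\big),\qquad\ell^2=K(\rho_0)/g'(\rho_0),
\]
and divide $K$, $M$, $g$, $c$ by $K(\rho_0)$, $M(\rho_0)$, $g'(\rho_0)$, $c_s$ respectively. This preserves \eqref{EK}, so we assume
\[
K(\rho_0)=M(\rho_0)=g'(\rho_0)=1,\qquad c>1.
\]
We write $\eta=\rho-\rho_0$, $p=\nabla\eta$, $U=(\eta,p,u)$ and $a=(c^2-1)^{1/2}$.

\section{Regularity and conservation laws}\label{sec:reg}
For large $|x|$, Taylor's formula turns \eqref{EK} into
\begin{equation}\label{semi}
\Delta\eta=\eta-cu_1+O(|U|^2),\qquad\div u=cp_1+O(|U|^2).
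\end{equation}
We will use the classical unique continuation theorem \cite{aronszajn}.
\begin{enumerate}[label=(UC),ref=\textup{(UC)}]
\item\label{UC} Let $w\in H^2_{\loc}$ be vector-valued on a connected open set, and suppose that $|\Delta w|\leq C(|w|+|\nabla w|)$ locally. If $w$ vanishes on a nonempty open subset, then $w=0$.
\end{enumerate}

\begin{lema}\label{lem:reg}
There is a constant $C$ such that, for all large $|x|$,
\begin{equation}\label{holder}
\|U\|_{C^{0,1/2}(B(x,1))}\leq C\|U\|_{L^2(B(x,2))}.
\end{equation}
Moreover, if $U$ vanishes on a nonempty open subset of $\Omega$, then $U=0$ in $\Omega$.
\end{lema}
\begin{proof}
On a ball with closure in $\Omega$, write $u=\nabla\theta$ and $w=(\eta,\theta)$. By \eqref{EK}, $|\Delta w|\leq C(|w|+|\nabla w|)$. By \eqref{semi}, $C$ is uniform for distant balls.

Choose $\theta$ of mean zero on $B(x,2)$. The Poincar\'e inequality, followed by finitely many interior $W^{2,q}$ estimates and Sobolev embeddings, gives \eqref{holder}. If $U$ vanishes on a smaller ball, choose instead $\theta=0$ there and apply \ref{UC}. A chain of balls gives the last assertion.
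\end{proof}

Let $G(\rho)=\int_{\rho_0}^\rho g$, and define
\begin{gather*}
L=\tfrac12K(\rho)|p|^2+\tfrac12M(\rho)|u|^2+G(\rho)-c\eta u_1,\\
T_{ij}=K(\rho)p_ip_j+(M(\rho)u_i-c\eta\delta_{i1})u_j-\delta_{ij}L.
\end{gather*}

\begin{lema}\label{lem:cons}
For $j=1,\dots,N$ and large $|x|$,
\begin{align}
\textstyle\sum_i\ptl_iT_{ij}&=0,\label{stress}\\
\div(\eta p)&=|p|^2+\eta^2-c\eta u_1+O(|U|^3),\label{law1}\\
\div(u_jp+p_ju-(u\cdot p)e_j)&=u_j(\eta-cu_1)+cp_1p_j+O(|U|^3).\label{law2}
\end{align}
\end{lema}
\begin{proof}
By \eqref{EK}, the field $Mu-c\eta e_1$ is divergence free and
\[
\div(Kp)=\tfrac12K'|p|^2+\tfrac12M'|u|^2+g-cu_1.
\]
Since $p$ and $u$ are curl free, it follows that
\[
\ptl_jL=p_j\div(Kp)+Kp\cdot\nabla p_j+(Mu-c\eta e_1)\cdot\nabla u_j,
\]
which is \eqref{stress}. The left-hand sides of \eqref{law1} and \eqref{law2} equal $|p|^2+\eta\Delta\eta$ and $u_j\Delta\eta+p_j\div u$. It remains to insert \eqref{semi}.
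\end{proof}

\section{Integral identities at infinity}\label{sec:id}
This section and the next one prove the following result.

\begin{prop}\label{prop:alg}
The function $U$ is rapidly decreasing.
\end{prop}

Fix $j_0$ large and set $\E_j=\int_{\A_j}|U|^2$ for $j\geq j_0$. Increasing $\beta$, we may assume that $0<\beta<1$ and $\E_j=o(2^{\beta j})$. By \eqref{holder}, it suffices to show that $\E_j=O(2^{-Aj})$ for all $A>0$. Until the end of Section~\ref{sec:poh}, we suppose that this fails for some $A>0$.

Let $\varpi(k)=\min\{2^{Ak},2^{-\beta k}\}$, so that $\varpi(k+l)\geq\varpi(k)\varpi(l)$. For $n\geq j_0$, the sequence $j\mapsto\E_j\varpi(j-n)$ tends to zero and is not identically zero. Let $j_n$ be a point where it is maximal. Then $\E_{j_n}>0$ and
\[
\E_j\leq\E_{j_n}\frac{\varpi(j_n-n)}{\varpi(j-n)}\leq\frac{\E_{j_n}}{\varpi(j-j_n)}\qquad(j\geq j_0).
\]
The first inequality with $j=n$ gives $\E_n\leq\E_{j_n}2^{A(j_n-n)}$. Hence $(j_n)$ is unbounded, and along a subsequence $R_n:=2^{j_n}\to\infty$. Define
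\[
U_n(x)=(\eta_n,p_n,u_n)(x):=(R_n^N/\E_{j_n})^{1/2}\,U(R_nx).
\]
Then
\begin{equation}\label{peak}
\int_{\A_0}|U_n|^2=1,\qquad\int_{\A_k}|U_n|^2\leq\max\{2^{-Ak},2^{\beta k}\}\quad(k\geq j_0-j_n).
\end{equation}
Also, $U(R_n\,\cdot)\to0$ locally uniformly on $\R^N\setminus\{0\}$.

\begin{lema}\label{lem:weak}
We have $U_n\rightharpoonup0$ in $L^2_{\loc}(\R^N\setminus\{0\})$.
\end{lema}
\begin{proof}
The rescaled functions satisfy $\curl u_n=0$ and
\begin{gather}
p_n=R_n^{-1}\nabla\eta_n,\qquad R_n^{-1}\div p_n=\eta_n-cu_{n,1}+o(1)|U_n|,\nonumber\\
\div\big(M(\rho(R_nx))u_n-c\eta_ne_1\big)=0.\label{mass}
\end{gather}
Thus any weak limit $(\bar\eta,\bar p,\bar u)$ has $\bar p=0$, $\bar\eta=c\bar u_1$ and
\[
a^2\ptl_1\bar u_1=\div_\perp\bar u_\perp,\qquad\ptl_1\bar u_\perp=\nabla_\perp\bar u_1.
\]
This system is hyperbolic in the variable $x_1$. Mollify $\bar u$ at a scale $\ve$, keeping the same notation, and set $e=a^2\bar u_1^2+|\bar u_\perp|^2$. For $x_1>\ve$ we have $\ptl_1e=2\div_\perp(\bar u_1\bar u_\perp)$ and $2|\bar u_1\bar u_\perp|\leq e/a$. Hence, for $\ve<t<T$ and $r>0$,
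\[
\int_{|x_\perp|<r}e(t,x_\perp)\,dx_\perp\leq\int_{|x_\perp|<r+(T-t)/a}e(T,x_\perp)\,dx_\perp.
\]
By \eqref{peak}, the average of the right-hand side over $T\in[R,2R]$ is $O(R^{\beta-1})$. Letting $R\to\infty$ and then $\ve\to0$, we get $\bar u=0$ for $x_1>0$. The half-space $x_1<0$ is treated in the same way.
\end{proof}

After a further extraction, for each real quadratic form $Q$ the functions $Q(U_n)$ converge vaguely on $\R^N\setminus\{0\}$ to a Radon measure, which we denote by $[Q]$. For instance, $[\eta u_1]$ is the limit of $\eta_nu_{n,1}$. The map $Q\mapsto[Q]$ is linear, and $[Q]\geq0$ if $Q\geq0$. Each $[Q]$ is dominated by a multiple of $\mu:=[|U|^2]$. By \eqref{peak},
\begin{equation}\label{mu}
\mu(\A_0)\geq1,\qquad\mu(\A_k)\leq C\max\{2^{-Ak},2^{\beta k}\}\quad(k\in\mathbb Z).
\end{equation}

\begin{lema}\label{lem:id}
Set $S_{ij}=[p_ip_j+u_iu_j]$ and $\T_{ij}=S_{ij}-c\delta_{i1}[\eta u_j]$. Then, on $\R^N\setminus\{0\}$ and for $j=1,\dots,N$,
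\begin{gather}
[\eta^2]+[|p|^2]=c[\eta u_1]=[|u|^2],\label{id1}\\
c[p_1p_j]=c[u_1u_j]-[\eta u_j],\label{id2}\\
\textstyle\sum_i\ptl_i\T_{ij}=0.\label{id3}
\end{gather}
\end{lema}
\begin{proof}
After rescaling, the cubic terms in \eqref{law1} and \eqref{law2} are $o(1)|U_n|^2$. The left-hand sides become $R_n^{-1}$ times the divergence of fields bounded in $L^1_{\loc}$. This gives \eqref{id2} and the first equality in \eqref{id1}.

On a ball with closure in $\R^N\setminus\{0\}$, write $u_n=\nabla\theta_n$ with $\theta_n$ of mean zero. By Lemma~\ref{lem:weak} and the compact Sobolev embedding, $\theta_n\to0$ in $L^2$ of that ball. Testing \eqref{mass} with $\varphi\theta_n$, where $\varphi$ is smooth and supported in the ball, gives the second equality in \eqref{id1}.

Finally, $L=\frac12(\eta^2+|p|^2+|u|^2)-c\eta u_1+O(|U|^3)$, so the rescaled $L$ tends to zero by \eqref{id1}. The rescaled $T_{ij}$ therefore tends to $\T_{ij}$, and \eqref{stress} gives \eqref{id3}.
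\end{proof}

\section{A Pohozaev identity at infinity}\label{sec:poh}
The matrix of measures $S$ is symmetric and nonnegative. We first show that $\T$ is a diagonal multiple of $S$, up to a remainder controlled by the transverse velocity. Set
\[
D=\sum_{j=2}^N[u_j^2],\qquad k_1=\frac{c^2-1}{2c^2-1}\in(0,1),\qquad k_2=\dots=k_N=1.
\]

\begin{lema}\label{lem:alg}
We have $\T_{ij}=k_iS_{ij}+\delta_{i1}\mathcal R_j$, where $|\mathcal R_j|\leq2c^2D$.
\end{lema}
\begin{proof}
Only $i=1$ needs a proof. Let $r=u_1-c\eta$, so that $\T_{1j}=[p_1p_j]+[ru_j]$. By \eqref{id2},
\[
c^2[p_1p_j]=(c^2-1)[u_1u_j]+[ru_j],
\]
that is, $(2c^2-1)[p_1p_j]=(c^2-1)S_{1j}+[ru_j]$. The formula thus holds with
\[
\mathcal R_j=\frac{2c^2}{2c^2-1}[ru_j],
\]
and it is enough to prove $|[ru_j]|\leq c^2D$.

Put $Z=c[\eta u_1]$. By \eqref{id1} and \eqref{id2},
\[
[u_1^2]=Z-D,\qquad[\eta^2]=Z-[|p|^2],\qquad c^2[p_1^2]=(c^2-1)Z-c^2D.
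\]
Hence $[ru_1]=-D$, and
\[
[r^2]=[u_1^2]-2Z+c^2[\eta^2]=(c^2-1)Z-D-c^2[|p|^2]\leq(c^2-1)D.
\]
For $j\geq2$ we conclude that $|[ru_j]|\leq\frac12[r^2]+\frac12[u_j^2]\leq c^2D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alg}]
Fix $b\in(\beta,1)$ and let $h(s)=s^{A+2}(1+s)^{-A-1-b}$. Then
\[
1-b\leq sh'(s)/h(s)\leq A+2.
\]
Let $f$ be a radial function with $\nabla f(y)=h(|y|)y/|y|$. The eigenvalues of its Hessian are $h'(|y|)$ and $h(|y|)/|y|$.

For $\ve\in(0,1)$, put $d=(\ve,1,\dots,1)$, $y=(\ve x_1,x_\perp)$ and
\[
\phi(x)=h(|y|)/|y|,\qquad X_j(x)=k_jd_j(\ptl_jf)(y).
\]
The eigenvalues of $\nabla^2f(y)$ lie between $(1-b)\phi$ and $(A+2)\phi$. Moreover,
\[
|X|/|x|+|\nabla X|\leq C\phi\leq C_\ve\min\{|x|^{A+1},|x|^{-b}\},
\]
and $\int\phi\,d\mu<\infty$ by \eqref{mu}.

We test \eqref{id3} with $X$ multiplied by cutoffs near $0$ and near infinity. The derivatives of the cutoffs contribute at most $C\int_{\A_{-k}\cup\A_k}\phi\,d\mu$, which tends to $0$ as $k\to\infty$. We obtain the Pohozaev identity
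\[
\sum_{i,j}\int\ptl_iX_j\,d\T_{ij}=0.
\]
By Lemma~\ref{lem:alg}, it reads
\[
\sum_{i,j}\int(\ptl_{ij}f)(y)\,k_id_i\,k_jd_j\,dS_{ij}=-\ve\sum_j\int k_jd_j(\ptl_{1j}f)(y)\,d\mathcal R_j.
\]
Since $S$ is nonnegative, this implies
\[
(1-b)\int\phi\,d\Big(k_1^2\ve^2S_{11}+\sum_{j=2}^NS_{jj}\Big)\leq2Nc^2(A+2)\,\ve\int\phi\,dD.
\]
Now $D\leq\sum_{j\geq2}S_{jj}$. Choosing $\ve$ with $2Nc^2(A+2)\ve<1-b$, we get $S_{jj}=0$ for all $j$. Thus $[|p|^2]=[|u|^2]=0$, and $[\eta^2]=0$ by \eqref{id1}. So $\mu=0$, which contradicts \eqref{mu}.
\end{proof}

\section{The characteristic set}\label{sec:gamma}
Outside a large ball we can write $u=\nabla\theta$. For $N\geq3$ this region is simply connected. For $N=2$, the circulation of $u$ on large circles is constant, and it is zero by Proposition~\ref{prop:alg}. The same proposition shows that $\theta$ has a limit at infinity, and that $\theta$ is rapidly decreasing once this limit is subtracted.

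We multiply $\eta$ and $\theta$ by a smooth function that vanishes near the ball and equals $1$ outside a larger one. Until the end of Section~\ref{sec:div}, $\eta$, $\theta$ and $U=(\eta,\nabla\eta,\nabla\theta)$ denote these modified functions on $\R^N$. Set
\[
q=(q_1,q_2):=(\eta-\Delta\eta-c\ptl_1\theta,\ -\Delta\theta+c\ptl_1\eta).
\]
The function $q$ is continuous and, by \eqref{semi}, there is $R_*$ such that
\begin{equation}\label{quad}
|q(x)|\leq C|U(x)|^2\quad\text{for }|x|\geq R_*.
\end{equation}
With $P$ as in \eqref{P}, the Fourier transform gives
\[
P\wh\eta=|\xi|^2\wh q_1+ic\xi_1\wh q_2,\qquad P\wh\theta=(1+|\xi|^2)\wh q_2-ic\xi_1\wh q_1.
\]
Since $\wh U=(\wh\eta,i\xi\wh\eta,i\xi\wh\theta)$, we can write this as
\begin{equation}\label{fourier}
P\,\wh U=\B\,\wh q,
\end{equation}
where $\B$ is a matrix of polynomials. Both $\wh U$ and $\wh q$ are smooth with bounded derivatives. We regard $P$ and $\B$ as polynomials on $\C^N$.

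The following pair of dual norms is adapted to the cone at the origin:
\[
\|x\|=(x_1^2/a^2+|x_\perp|^2)^{1/2},\qquad\|V\|_*=(a^2V_1^2+|V_\perp|^2)^{1/2}.
\]

\begin{lema}\label{lem:real}
Let $\|\omega\|=1$. There are $t_0>0$, an open cover $\OO_0,\dots,\OO_J$ of $\R^N$, in which $\OO_0$ is the exterior of a ball and the other sets are bounded, and vectors $V_0,\dots,V_J$ such that $\|V_j\|_*=1$, $V_j\cdot\omega>7/10$ and
\begin{equation}\label{hyp}
|P(\xi+isV_j)|\geq t_0s^2\quad\text{for }\xi\in\OO_j,\ 0<s\leq2t_0.
\end{equation}
\end{lema}
\begin{proof}
Call $V$ admissible if $\|V\|_*=1$ and $V\cdot\omega>7/10$. The admissible vectors form a nonempty open subset of an ellipsoid. For large $|\xi|$, any of them satisfies \eqref{hyp}. By compactness, it suffices to find one near each point $\xi^0$.

If $P(\xi^0)\neq0$, any admissible vector works. If $\xi^0\in\Gamma_c\setminus\{0\}$, then $\xi^0\cdot\nabla P(\xi^0)=2|\xi^0|^4\neq0$. We choose $V$ admissible with $V\cdot\nabla P(\xi^0)\neq0$, and then $|\Im P(\xi+isV)|\geq s/C$ for $\xi$ near $\xi^0$ and small $s$.

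Let $\xi^0=0$ and $P_2(\xi)=|\xi_\perp|^2-a^2\xi_1^2$. Every Euclidean unit vector makes an angle of at most $\pi/4$ with some vector of the double cone $\{|z_\perp|\leq|z_1|\}$. We apply this to $(\omega_1/a,\omega_\perp)$, with $z=(aV_1,V_\perp)$. Since $\cos(\pi/4)>7/10$, there is an admissible $V$ with $P_2(V)<0$. The form $P_2$ is then positive definite on the hyperplane $\{V\cdot\nabla P_2=0\}$. By homogeneity and compactness, with $r=|\xi|+s$,
\[
|P_2(\xi)-s^2P_2(V)|+r|V\cdot\nabla P_2(\xi)|\geq r^2/C.
\]
On the other hand,
\begin{align*}
\Re P(\xi+isV)&=P_2(\xi)-s^2P_2(V)+O(r^4),\\
\Im P(\xi+isV)&=sV\cdot\nabla P_2(\xi)+O(sr^3).
\end{align*}
For small $r$ we get $|\Re P|+(r/s)|\Im P|\geq r^2/C$. Hence $|P|\geq rs/C\geq s^2/C$.
\end{proof}

We next consider $P$ as a polynomial in its first variable.

\begin{lema}\label{lem:complex}
Let $\xi_\perp\in\R^{N-1}$, $s=|\xi_\perp|$ and $t=s+\sqrt{1+s^2}$. The roots of $P(\cdot,\xi_\perp)$ are
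\begin{equation}\label{roots}
\tfrac12\big(\pm\sqrt{c^2-t^{-2}}\pm\sqrt{c^2-t^2}\big).
\end{equation}
They are real if $t\leq c$. If $t>c$, they are simple, depend analytically on $s$, and have imaginary parts $\pm\frac12\sqrt{t^2-c^2}$.

Moreover, for every $d>0$ there is $C_d$, independent of $\xi_\perp$, such that
\begin{equation}\label{quot}
|\B(z,\xi_\perp)|\leq C_d|P(z,\xi_\perp)|
\end{equation}
whenever $z\in\C$ is at distance at least $d$ from the four roots.
\end{lema}
\begin{proof}
We have $P(z,\xi_\perp)=z^4+(2s^2+1-c^2)z^2+s^2(1+s^2)$. The numbers \eqref{roots} have the form $\pm\lambda_1,\pm\lambda_2$. Since $t^{-1}=\sqrt{1+s^2}-s$, they satisfy
\[
\lambda_1^2+\lambda_2^2=c^2-1-2s^2,\qquad\lambda_1^2\lambda_2^2=s^2(1+s^2).
\]
This proves the assertions on the roots, because $c^2-t^{-2}>0$.

Set $r=1+|z|+s$ and $Y=z^2+s^2$. Then $P=Y^2+Y-c^2z^2$ and $|\B|\leq Cr(|Y|+r)$. If $|Y|\geq4cr$, then $|P|\geq|Y|^2/2$ and \eqref{quot} follows. If $|Y|\leq4cr$, then $|\B|\leq Cr^2$ and $s^2\leq|z|^2+4cr$, so that $r\leq C(1+|z|)$. Both numbers $|z\pm\lambda_l|$ are at least $d$, and one of them is at least $|z|$. Therefore $|P|\geq d^2\max\{d,|z|\}^2$, which gives \eqref{quot} again.
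\end{proof}

\section{Exponential decay}\label{sec:exp}
By \eqref{fourier}, $\B\wh q$ is divisible by $P$ on $\R^N$. We can therefore pass around $\Gamma_c$ on whichever side we like, locally in $\xi$. For a suitable choice, the sources close to the origin have an exponentially small effect at a distant point.

\begin{lema}\label{lem:tail}
Let $\psi\in C_0^\infty(\R^N)$. There are $C,\delta>0$ such that, for all large $R=\|x\|$,
\[
|\psi*U(x)|\leq Ce^{-\delta R}+C\int_{\|y\|\geq3R/5}(1+|y|)^6|q(y)|\,dy.
\]
\end{lema}
\begin{proof}
By compactness, we may restrict $x/R$ to a neighborhood of a fixed $\omega$, in which the vectors of Lemma~\ref{lem:real} satisfy $V_j\cdot x>7R/10$.

\emph{Step 1: cutoffs.} Choose $d>0$ and a smooth partition of unity $(\chi_j)$ with $\operatorname{supp}\chi_j+\overline{B(0,d)}\subset\OO_j$. Let $\varphi\in C_0^\infty(B(0,d))$ be a probability density. For $n\geq3$, convolve each $\chi_j$ with $n$ copies of $n^N\varphi(n\,\cdot)$. The resulting functions $\chi_{j,n}$ are supported in $\OO_j$ and have sum $1$. Placing each derivative on a different copy, we get
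\begin{equation}\label{cut}
|(V_j\cdot\nabla)^l\chi_{j,n}|\leq(C_0n)^l\qquad(0\leq l\leq n).
\end{equation}
It suffices to estimate each of the integrals
\[
W_j=\int e^{ix\cdot\xi}\chi_{j,n}\wh\psi\,\wh U\,d\xi,
\]
whose sum is $(2\pi)^N\psi*U(x)$. We fix $j$ and write $V=V_j$, $\ptl_V=V\cdot\nabla$ and $\chi=\chi_{j,n}$. Constants will not depend on $n$ or $x$.

\emph{Step 2: a contour formula.} Let $f$ be smooth and supported in $\OO_j$. Let $Z$ be holomorphic near $\{\xi+isV:\xi\in\OO_j,\ 0<s\leq2t_0\}$, and suppose that the products below decay rapidly in $\xi$. Put
\[
f_s=\sum_{l=0}^k\frac{(is)^l}{l!}\ptl_V^lf,\qquad\text{so that}\qquad(\ptl_s-i\ptl_V)f_s=-\frac{i^{k+1}s^k}{k!}\ptl_V^{k+1}f.
\]
Differentiating $\int f_s(\xi)Z(\xi+i(\ve+s)V)\,d\xi$ in $s$ and integrating by parts, we find for $0<\ve\leq t_0$
\begin{equation}\label{contour}
\begin{split}
\int f(\xi)Z(\xi+i\ve V)\,d\xi={}&\int f_{t_0}(\xi)Z(\xi+i(\ve+t_0)V)\,d\xi\\
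&+\frac{i^{k+1}}{k!}\int_0^{t_0}\!\!\int s^k\,\ptl_V^{k+1}f(\xi)\,Z(\xi+i(\ve+s)V)\,d\xi\,ds.
\end{split}
\end{equation}
Take $Z=1/P$, $k=2$ and $f$ in the Schwartz class. By \eqref{hyp},
\begin{equation}\label{order3}
\Big|\int\frac{f(\xi)\,d\xi}{P(\xi+i\ve V)}\Big|\leq C\sum_{l=0}^3\|\ptl_V^lf\|_{L^1}
\end{equation}
uniformly in $\ve$, and the integral has a limit $\Lambda(f)$ as $\ve\to0$. The polynomial $P(\xi)-P(\xi+i\ve V)$ has coefficients of size $O(\ve)$, so \eqref{order3} also gives $\Lambda(Pf)=\int f$. By \eqref{fourier},
\[
W_j=\Lambda(e^{ix\cdot\xi}\chi\wh\psi\B\wh q)=\int E(x-y)q(y)\,dy,\qquad E(z):=\Lambda(e^{iz\cdot\xi}\chi\wh\psi\B).
\]
From \eqref{cut} and \eqref{order3},
\begin{equation}\label{E1}
|E(z)|\leq Cn^3(1+|z|)^3\qquad(z\in\R^N).
\end{equation}

\emph{Step 3: the kernel is small on one side.} Suppose that $\lambda:=z\cdot V>0$, and let
\[
Z(\zeta)=e^{iz\cdot\zeta}\,\wh\psi(\zeta)\B(\zeta)/P(\zeta).
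\]
The function $\wh\psi$ is entire, and it decays rapidly with its derivatives when $\Im\zeta$ is bounded. By \eqref{order3}, $E(z)$ is therefore the limit of $\int\chi(\xi)Z(\xi+i\ve V)\,d\xi$ as $\ve\to0$. By \eqref{hyp},
\[
\int_{\OO_j}|Z(\xi+isV)|\,d\xi\leq Cs^{-2}e^{-s\lambda}.
\]
Using \eqref{contour} with $f=\chi$ and $k=n-1$, together with \eqref{cut}, we obtain
\begin{equation}\label{E2}
\begin{split}
|E(z)|&\leq Ce^{(C_0n-\lambda)t_0}+C\frac{(C_0n)^n}{(n-1)!}\int_0^\infty s^{n-3}e^{-s\lambda}\,ds\\
&\leq Ce^{(C_0n-\lambda)t_0}+C\lambda^2(C_0n/\lambda)^n.
\end{split}
\end{equation}

Now let $n$ be the integer part of $R/(100C_0)$, and $z=x-y$. If $\|y\|\leq3R/5$, then $R/10\leq\lambda\leq2R$, and \eqref{E2} gives $|E(x-y)|\leq Ce^{-\delta R}$ for some $\delta>0$. If $\|y\|\geq3R/5$, then \eqref{E1} gives $|E(x-y)|\leq C(1+|y|)^6$. Since $q\in L^1$, the lemma follows.
\end{proof}

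\begin{prop}\label{prop:exp}
There is $\sigma>0$ such that $|U(x)|\leq Ce^{-\sigma|x|}$.
\end{prop}
\begin{proof}
Let $\Theta(R)=\sup_{\|x\|\geq R}|U(x)|$ and $r=\max_{|y|\leq2}\|y\|$. By \eqref{holder}, a mollifier $\psi$ with small enough support satisfies
\[
|U(x)-\psi*U(x)|\leq\tfrac12\sup_{B(x,2)}|U|\quad\text{for large }|x|.
\]
By \eqref{quad}, $|q(y)|\leq C\Theta(3R/5)^{9/5}|U(y)|^{1/5}$ for $\|y\|\geq3R/5$ and large $R$. The function $(1+|y|)^6|U|^{1/5}$ is integrable by Proposition~\ref{prop:alg}, so its tail integrals tend to $0$. Lemma~\ref{lem:tail} thus yields, for large $R$,
\begin{equation}\label{rec}
\Theta(R)\leq\tfrac12\Theta(R-r)+\Theta(3R/5)^{9/5}+C_1e^{-\delta R}.
\end{equation}

Fix $\ve>0$ with $(2\ve)^{4/5}\leq1/5$. Take $R_0\geq5r/2$ so large that \eqref{rec} holds for $R\geq R_0$ and
\[
\Theta(3R_0/5)\leq\ve,\qquad C_1e^{-\delta R_0/2}\leq\ve/5.
\]
Then choose $\sigma\in(0,\delta/2]$ with $e^{\sigma R_0}\leq2$ and $e^{\sigma r}\leq6/5$. The bound $\Theta(R)\leq2\ve e^{-\sigma R}$ holds on $[3R_0/5,R_0]$. Suppose that $R\geq R_0$ and that it holds on $[3R_0/5,R-r]$. Since $\frac35\cdot\frac95>1$, inequality \eqref{rec} gives
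\[
\Theta(R)\leq\big(\tfrac35+\tfrac15+\tfrac1{10}\big)\,2\ve e^{-\sigma R}.
\]
By induction over intervals of length $r$, the bound holds for all $R\geq R_0$. We decrease $\sigma$ to return to the Euclidean norm.
\end{proof}

\section{Division on the complex characteristic set}\label{sec:div}
Each complex root of $P(\cdot,\xi_\perp)$ could a priori produce a tail with a finite exponential rate in $x_1$. However, by Lemma~\ref{lem:complex}, all these roots lie on branches that start from the real axis. The vanishing of $\B\wh q$ propagates along the branches.

\begin{prop}\label{prop:supp}
The function $U$ vanishes for all sufficiently large $|x_1|$.
\end{prop}
\begin{proof}
Let $\ve=\sigma/8$ and $\mathcal I(\tau)=\|e^{\tau|x_1|}U\|_{L^2}$. We claim that
\begin{equation}\label{step}
\mathcal I(\tau+\ve)\leq C(\mathcal I(\tau)+e^{\tau R_*})\qquad(\tau\geq0),
\end{equation}
with $C$ independent of $\tau$. The claim gives $\mathcal I(k\ve)\leq C_1^{k+1}$ for all integers $k\geq0$ and some $C_1>1$. Letting $k\to\infty$, we conclude that $U=0$ where $\ve|x_1|>\log C_1$.

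To prove \eqref{step}, suppose that $\mathcal I(\tau)<\infty$. By \eqref{quad} and Proposition~\ref{prop:exp},
\begin{equation}\label{q-weight}
\|e^{\tau|x_1|+6\ve|x|}q\|_{L^1\cap L^2}\leq C(\mathcal I(\tau)+e^{\tau R_*}).
\end{equation}
Hence $\wh q$ and $H:=\B\wh q$ are holomorphic for $|\Im\zeta_1|<\tau+4\ve$, $|\Im\zeta_\perp|<2\ve$. For real $\xi_\perp$, the function $\wh U(\cdot,\xi_\perp)$ is holomorphic for $|\Im z|<8\ve$. By \eqref{fourier},
\begin{equation}\label{narrow}
H(z,\xi_\perp)=P(z,\xi_\perp)\,\wh U(z,\xi_\perp)\qquad(|\Im z|<4\ve).
\end{equation}

Fix a unit vector $\nu\in\R^{N-1}$ and one of the four branches $\lambda(s)$ in \eqref{roots}. The set of $s$ for which $0<|\Im\lambda(s)|<\tau+4\ve$ is an interval, on which $|\Im\lambda|$ increases from $0$. The function $s\mapsto H(\lambda(s),s\nu)$ is real analytic on this interval. By \eqref{narrow}, it vanishes near the left endpoint, and so it vanishes identically.

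The nonreal roots are simple, and the real ones are covered by \eqref{narrow}. Therefore, for every real $\xi_\perp$, the quotient $H/P$ extends $\wh U(\cdot,\xi_\perp)$ holomorphically to the strip $|\Im z|<\tau+4\ve$.

We estimate this extension by the usual argument on circles (cf.\ \cite[Section~7.3]{hormander}). Let $|\Im z|\leq\tau+\ve$. The radii of the circles centered at $z$ that pass within $\ve/10$ of a root form a set of measure at most $4\ve/5$. Hence some circle of radius at most $\ve$ stays at distance at least $\ve/10$ from all roots. By the maximum principle, \eqref{quot} and the mean value inequality,
\[
|\wh U(z,\xi_\perp)|^2\leq C\sup_{|w-z|\leq\ve}|\wh q(w,\xi_\perp)|^2\leq C\int_{|w-z|\leq2\ve}|\wh q(w,\xi_\perp)|^2\,dA(w),
\]
where $dA$ is the area measure and $C$ depends only on $\ve$, $c$ and $N$.

Let a tilde denote the Fourier transform in $x_\perp$ alone. Integrating in $\Re z$ and using the Plancherel identity, we find
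\[
\sup_{|t|\leq\tau+\ve}\int_\R|\wh U(\xi_1+it,\xi_\perp)|^2\,d\xi_1\leq C\int_\R e^{2(\tau+3\ve)|x_1|}|\tilde q(x_1,\xi_\perp)|^2\,dx_1.
\]
The right-hand side is finite for almost every $\xi_\perp$. By the Paley--Wiener theorem in a strip, the left-hand side then controls $\int e^{2(\tau+\ve)|x_1|}|\tilde U(x_1,\xi_\perp)|^2\,dx_1$, with an absolute constant. Integrating in $\xi_\perp$ and using \eqref{q-weight}, we obtain \eqref{step}.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{teorema}]
The modification made in Section~\ref{sec:gamma} affects only a bounded set. By Proposition~\ref{prop:supp}, the original $U$ vanishes on a half-space. By Lemma~\ref{lem:reg}, it vanishes in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo1}]
The function $\Delta v+ic\ptl_1v$ is bounded. Hence $v\in W^{2,q}_{\loc}(\Omega)$ for all $q<\infty$, with uniform bounds on distant unit balls. In particular, $v$ and $\nabla v$ are uniformly continuous near infinity. Since the energy is finite, $|v|\to1$ and $\nabla v\to0$.

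Outside a large ball, $v$ does not vanish and $|v|^2$ stays in an interval where $F$ is $C^2$. There $v$ is $C^2$ by the Schauder estimates, and the pair $(\rho,u)$ of Example (I) satisfies the hypotheses of Theorem~\ref{teorema}. Thus $v$ equals a constant $v_0$ of modulus one outside this ball.

By \ref{HF} and the boundedness of $v$, we have $|F(|v|^2)|\leq C|v-v_0|$ in $\Omega$. Hence $|\Delta(v-v_0)|\leq C(|v-v_0|+|\nabla v|)$, and \ref{UC} gives $v=v_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:EK}]
Set $w=u-ce_1$ and
\[
\mathcal H=\tfrac12|u|^2-cu_1+g(\rho)-K(\rho)\Delta\rho-\tfrac12K'(\rho)|\nabla\rho|^2.
\]
Then $\mathcal H\to0$ at infinity and, by \eqref{EK-full},
\begin{equation}\label{bern}
\ptl_j\mathcal H=\sum_iw_i(\ptl_ju_i-\ptl_iu_j).
\end{equation}
If $\curl u=0$, then $\mathcal H=0$. So \eqref{EK} holds in $\R^N$ and Theorem~\ref{teorema} applies.

Let now $N\leq3$. Call an open set $\OO$ \emph{good} if $w\neq0$ on $\OO$ and, from each point of $\OO$, the forward or the backward trajectory of $w$ goes to infinity within $\OO$. We claim that \eqref{EK} holds on good sets.

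By \eqref{bern}, $w\cdot\nabla\mathcal H=0$, so $\mathcal H=0$ on $\OO$. If $N=2$, then \eqref{bern} gives $\curl u=0$ on $\OO$. If $N=3$, it gives $\nabla\times u=\alpha\rho w$ for some $C^1$ function $\alpha$. Taking the divergence, we see that $\alpha$ is constant along trajectories. Since $\nabla u\to0$ at infinity, $\alpha=0$. This proves the claim.

For large $R$ we have $|u|\leq c/4$ on $\{|x_1|+|x_\perp|>R\}$. This set is good, because $|x_1|+|x_\perp|$ increases at a rate at least $c/2$ along backward trajectories if $x_1\geq0$, and along forward ones if $x_1\leq0$. By Theorem~\ref{teorema}, $U=0$ on it.

Suppose that $U\not\equiv0$, and let $t$ be the maximum of $x_1$ on its compact support. By uniform continuity, $|u|\leq c/4$ on $\{x_1>t-\ve\}$ for some $\ve>0$, so this half-space is good. Theorem~\ref{teorema}, applied on its union with $\{|x_1|+|x_\perp|>R\}$, shows that $U=0$ there. This contradicts the definition of $t$.
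\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LL}]
By \eqref{LL}, $\Delta m$ is bounded. Thus $m$ and $\nabla m$ are uniformly continuous, and $m_3$ and $\nabla m$ tend to $0$ at infinity. Outside a large ball, Theorem~\ref{teorema} applies to the pair $(\rho,u)$ of Example (III). So $m$ equals there a constant $m^0$ with $m^0_3=0$. Since $|\Delta m|\leq C(|m-m^0|+|\nabla m|)$ in $\R^N$, \ref{UC} gives $m=m^0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{aronszajn} N.~Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, \emph{J. Math. Pures Appl.} 36 (1957).
\bibitem{audiard} C.~Audiard, Small energy traveling waves for the Euler--Korteweg system, \emph{Nonlinearity} 30 (2017); arXiv:1612.02302.
\bibitem{delaire} A.~de Laire, Nonexistence of traveling waves for a nonlocal Gross--Pitaevskii equation, \emph{Indiana Univ. Math. J.} 61 (2012); arXiv:1105.2726.
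\bibitem{delaire-LL} A.~de Laire, Minimal energy for the traveling waves of the Landau--Lifshitz equation, \emph{SIAM J. Math. Anal.} 46 (2014).
\bibitem{feng} H.~Feng, A.~Soffer, Z.~Wu and X.~Yao, Decay estimates for higher order elliptic operators, arXiv:1904.12275.
\bibitem{froese} R.~Froese and I.~Herbst, Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators, \emph{Comm. Math. Phys.} 87 (1982).
\bibitem{gravejat} P.~Gravejat, A non-existence result for supersonic travelling waves in the Gross--Pitaevskii equation, \emph{Comm. Math. Phys.} 243 (2003).
\bibitem{gui} C.~Gui, S.~Lai, G.~Qin and J.~Wei, Planar Gross--Pitaevskii traveling waves at every subsonic speed, arXiv:2609.08906.
\bibitem{hormander73} L.~H\"ormander, Lower bounds at infinity for solutions of differential equations with constant coefficients, \emph{Israel J. Math.} 16 (1973).
\bibitem{hormander} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
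\bibitem{JPR} C.~A. Jones, S.~J. Putterman and P.~H. Roberts, Motions in a Bose condensate V, \emph{J. Phys. A} 19 (1986).
\bibitem{juneman} R.~Juneman, Z.~Li and J.~Wei, Finite-energy travelling waves for the easy-plane Landau--Lifshitz equation, arXiv:2610.41470.
\bibitem{kato} T.~Kato, Growth properties of solutions of the reduced wave equation with a variable coefficient, \emph{Comm. Pure Appl. Math.} 12 (1959).
\bibitem{kuchment} P.~Kuchment and B.~Vainberg, On absence of embedded eigenvalues for Schr\"odinger operators with perturbed periodic potentials, \emph{Comm. Partial Differential Equations} 25 (2000).
\bibitem{maris-non} M.~Mari\c s, Nonexistence of supersonic traveling waves for nonlinear Schr\"odinger equations with nonzero conditions at infinity, \emph{SIAM J. Math. Anal.} 40 (2008).
\bibitem{maris} M.~Mari\c s, Traveling waves for nonlinear Schr\"odinger equations with nonzero conditions at infinity, \emph{Ann. of Math.} 178 (2013).
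\bibitem{tartar} L.~Tartar, Compensated compactness and applications to partial differential equations, in \emph{Nonlinear Analysis and Mechanics: Heriot--Watt Symposium IV}, Pitman, 1979.
\bibitem{treves} F.~Tr\`eves, Differential polynomials and decay at infinity, \emph{Bull. Amer. Math. Soc.} 66 (1960).
\end{thebibliography}
\end{document}
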